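\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Ore-Type Equitable Coloring in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $d(x)+d(y)<2k$ for every edge $xy$ of a graph $G$, we show how to find an equitable $k$-coloring of $G$ in time polynomial in $|V(G)|$, uniformly in $k$. This proves a conjecture of Kierstead, Kostochka, Mydlarz, and Szemer\'edi.
\end{abstract}

A \emph{$k$-coloring} of a graph $G$ is a partition of $V(G)$ into $k$ independent sets, called \emph{classes}. It is \emph{equitable} if no class has two more vertices than another. Such a coloring describes a schedule with $k$ time slots in which conflicting tasks are kept apart and the load is even \cite{Meyer}. To use the schedule we must be able to compute it, so the subject asks both when equitable colorings exist and how to find them; see \cite{survey} for a survey. Its basic existence result is due to Hajnal and Szemer\'edi \cite{HS}.

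\begin{thm}[Hajnal--Szemer\'edi]\label{HS-thm}
If $\Delta(G)<k$, then $G$ has an equitable $k$-coloring.
\end{thm}

Much later work relaxes the degree hypothesis. One direction, proposed by Chen, Lih, and Wu \cite{CLW}, is to allow $\Delta(G)=k$ and exclude a short list of graphs. For example, Kostochka, Lin, and Xiang \cite{KLX} handled planar graphs with $k\ge8$, and Cranston and Mahmoud \cite{CM} handled 1-planar graphs with $k\ge13$. Another direction is to allow much larger degrees, provided that the neighbors of a large vertex are small. The \emph{Ore-degree} $\theta(G)$ is the maximum of $d(x)+d(y)$ over all edges $xy$, or $0$ if $G$ has no edges. Kierstead and Kostochka \cite{KK-Ore} proved the following.

\begin{thm}[Kierstead--Kostochka]\label{Ore-thm}
If $\theta(G)<2k$, then $G$ has an equitable $k$-coloring.
\end{thm}

Theorem~\ref{Ore-thm} contains Theorem~\ref{HS-thm} and permits vertices of degree up to $2k-2$. It is sharp, as shown by $K_{k+1}$ and by $K_{j,2k-j}$ with $j$ odd.

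Polynomial-time algorithms for Theorem~\ref{HS-thm} were found by Kierstead and Kostochka \cite{KK-short} and by Mydlarz and Szemer\'edi. Together, these four authors reached time $O(kn^2)$ for $n$-vertex graphs \cite{KKMS}. Like \cite{KLX,CM}, they move vertices along paths in a digraph of color classes. The proof of Theorem~\ref{Ore-thm} uses the same digraph, but it recolors many classes recursively after each exchange, and so gives only an exponential algorithm. This led to the following conjecture \cite{KKMS}, which is restated in \cite[Section 2.4]{survey}.

\begin{conj}[Kierstead--Kostochka--Mydlarz--Szemer\'edi]\label{KKMS-conj}
There is a polynomial-time algorithm that finds an equitable $k$-coloring of every graph $G$ with $\theta(G)<2k$.
\end{conj}

The closest earlier result is by Cheng, Li, Sun, and Wang \cite{CLSW}. Using regularity and absorption, they treat the range $k\ge cn$, for fixed $c>0$ and large $n$, where the classes have bounded size. We prove the conjecture for all $k$ and $n$.

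\begin{mainthm}
Given an $n$-vertex graph $G$ and a positive integer $k$ with $\theta(G)<2k$, we can find an equitable $k$-coloring of $G$ in time $O(k^3n^3)$.
\end{mainthm}

The algorithm is deterministic. It does not rely on Theorem~\ref{HS-thm} or~\ref{Ore-thm}, so it also gives a new proof of the latter. By taking complements, it finds a $K_m$-factor in any graph on $n=km$ vertices in which every two nonadjacent vertices have degree sum at least $2(1-1/m)n-1$, in time $O(n^6)$ regardless of $m$. We do not treat the boundary case $\theta(G)=2k$.

Our starting point is DeBiasio's recent proof of Theorem~\ref{HS-thm} \cite{DeBiasio}, which builds on work of Lov\'asz \cite{Lovasz} and Catlin \cite{Catlin}. From it we take the plan of splitting the graph along a cut that optimizes a potential, and of removing one class that is shared by the two sides and dominates the vertices whose degree bound is tight. His construction of this class needs every closed neighborhood to have size at most $k$. Under the Ore-type hypothesis that bound fails, and the shared class may not even exist. For instance, in a union of $k$ stars $K_{1,2k-2}$, the centers form one side of the natural cut, yet they lie in no independent set of the required size. The new ingredients are a potential that depends on degrees, an exchange argument that builds the shared class when both sides are large (Claim~\ref{shared}), and a replacement for it when one side is small (Claim~\ref{grow}).

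\section{Preliminaries}

Let $N(v)$ and $N[v]$ be the open and closed neighborhoods of $v$. For a vertex set $X$, let $N(X):=\bigcup_{v\in X}N(v)$ and $N[X]:=X\cup N(X)$. Let $d_X(v):=|N(v)\cap X|$, and let $e(X)$ be the number of edges inside $X$.

An \emph{instance} is a pair $(G,k)$ with $\theta(G)<2k$ and $|V(G)|=km$ for some integer $m$. A \emph{solution} is a $k$-coloring in which each class has size $m$. A vertex is \emph{high} if its degree in $G$ is at least $k$, and \emph{low} otherwise. We constantly use that no two high vertices are adjacent, and that all degrees are at most $2k-2$.

\begin{lem}\label{greedy}
Let $(G,k)$ be an instance, let $X\subseteq V(G)$, and let $t\ge1$. If each low vertex of $X$ has at most $t-1$ neighbors in $X$, then we can find an independent subset of $X$ of size at least $|X|/t$.
\end{lem}

\begin{proof}
While a low vertex remains, select it and delete its closed neighborhood. Each selection deletes at most $t$ vertices of $X$. The vertices left at the end are high, so we can select all of them.
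\end{proof}

\begin{lem}\label{basic}
To prove the Main Theorem, it suffices to solve instances within the stated time. Instances with $m\le1$ or $k\le2$ can be solved in linear time.
\end{lem}

\begin{proof}
If $k\ge n$, give all vertices distinct colors. Otherwise, add a disjoint clique on fewer than $k$ vertices to make the order divisible by $k$. This gives an instance with fewer than $2n$ vertices. In a solution the clique meets each class at most once, so deleting it leaves an equitable coloring.

The cases $m\le1$ and $k=1$ are trivial. If $k=2$, then each component is a path on at most three vertices, and the number of components of odd order is even. Properly 2-color the components so that each color is in the majority on half of the odd ones.
\end{proof}

A \emph{pendant clique} at a high vertex $s$ is a set $Q\subseteq N(s)$ such that $|Q|=2k-1-d(s)$ and $N[y]=Q\cup\{s\}$ for every $y\in Q$. We dispose of pendant cliques by the standard device of coloring $k$ vertices last, with distinct colors; see, e.g., \cite{KPW}.

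\begin{lem}\label{pendant}
If an instance $(G,k)$ has a pendant clique, then we can find a set $Z$ of $k$ vertices such that each solution of $(G-Z,k)$ extends greedily to a solution of $(G,k)$.
\end{lem}

\begin{proof}
Let $Q$ be a pendant clique at $s$, and let $t:=|Q|$, so $1\le t\le k-1$. Let $Z$ consist of $s$, the set $Q$, and $k-1-t$ further neighbors of $s$. We give the vertices of $Z$ distinct colors. Color $s$ first; it has only $k-t$ neighbors outside $Z$. Next color the further neighbors. Each has degree at most $t$, so it must avoid at most $t-1$ colors because of neighbors outside $Z$, and at most $k-1-t$ colors already used on $Z$. Finally, $Q$ has no neighbors outside $Z$, so it can take the remaining $t$ colors.
\end{proof}

We now define the sets that can serve as a class on their own, and the potential that we use to find a cut.

\begin{definition}\label{main-def}
Fix an instance $(G,k)$ with $k\ge3$ and $m\ge2$, and let $n:=km$. An independent set $S$ is \emph{good} if every high vertex outside $S$ has at least two neighbors in $S$, and every vertex of degree $k-1$ outside $S$ has a neighbor in $S$. A \emph{private neighbor} of $s\in S$ is a vertex whose only neighbor in $S$ is $s$. A \emph{claw} of $S$ consists of a vertex $s\in S$ of degree $k$ and three pairwise nonadjacent private neighbors of $s$, each of degree $k-1$.

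Let $\lambda(v):=\frac12$ if $v$ is low, and $\lambda(v):=0$ if $v$ is high. For each integer $i$, let $\sigma_i:=\frac{2j+1}{2m}$, where $j$ is the integer in $[m,n-m-1]$ nearest to $i$. For $U\subseteq V(G)$, let
\[
\Phi(U):=\sum_{i=0}^{|U|-1}\sigma_i-e(U)-\sum_{v\in U}\lambda(v).
\]
The set $U$ is \emph{stable} if $\Phi(U)$ cannot be increased by adding or deleting one vertex. Equivalently,
\begin{equation}\label{stable}
d_U(v)+\lambda(v)\le\sigma_{|U|-1}\ \text{ for all }v\in U,
\qquad
d_U(v)+\lambda(v)\ge\sigma_{|U|}\ \text{ for all }v\notin U.
\end{equation}
\end{definition}

\begin{obs}\label{good-obs}
If $S$ is good and $|S|=m$, then $(G-S,k-1)$ is an instance. Indeed, consider an edge of $G-S$. If it has a high end, then deleting $S$ lowers its degree sum by at least $2$. If both ends are low, then each has degree at most $k-2$ in $G-S$.
\end{obs}

\begin{obs}\label{range-obs}
The number $2m\Phi(U)$ is an integer, and $|\Phi(U)|=O(kn)$. So every sequence of sets along which $\Phi$ strictly increases has length $O(n^2)$.
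\end{obs}

Here is an outline of the proof. We find a stable set $U$ and let $W:=V(G)\setminus U$. If one of these two sets has at most $m$ vertices, then it is good. We grow it into a good set of size exactly $m$, mainly by trading one high vertex for two of its private neighbors, and we use the result as a class. Otherwise, $G[U]$ and $G[W]$ nearly satisfy the Ore-type hypothesis for their shares of the colors. If $m$ does not divide $|U|$, we remove a shared class that corrects both sizes and repairs the degree bounds. To find this class, we start with an independent set in the side with fewer colors and move it across the cut, one vertex at a time. Whenever this plan cannot be followed, we find a set with larger potential and try again. The key point for the running time is that no recursive call is made until the split is final.

As in \cite{KK-short,KK-Ore,CM}, we locate useful exchanges by letting each vertex divide a unit of weight among its neighbors in an independent set.

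\section{Proof}

\begin{proof}[Proof of the Main Theorem]
Let $(G,k)$ be an instance with $n=km$ vertices. By Lemma~\ref{basic}, we may assume $k\ge3$ and $m\ge2$. If $G$ has a pendant clique, then we apply Lemma~\ref{pendant} and recurse. So assume that it has none. We first prove two claims, then describe the search, and finally bound the running time.

\begin{claim}\label{grow}
Given a good set $S_0$ that has no claw and has size at most $m$, we can find a good set of size exactly $m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{grow}]
We maintain a good set $S$, initially $S_0$, and a set $F$ of \emph{marked} vertices, initially empty. Let $S_\lo$ and $S_\hi$ be the sets of low and high vertices in $S$, and let $C:=N[S_\lo]\cup F$. Each step will increase $|S|$ by exactly one. Only low vertices will enter $S$ and only high vertices will leave it, so $S_\hi\subseteq S_0$. We also maintain
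\begin{equation}\label{budget}
|C|\le k|S_\lo|,
\end{equation}
which holds initially because each low vertex has a closed neighborhood of size at most $k$.

Suppose $|S|<m$. If some vertex lies outside $N[S]$, then it is low, since $S$ is good. Adding it to $S$ preserves goodness and \eqref{budget}. So assume $N[S]=V(G)$.

For $s\in S_\hi$, let $P(s)$ be the set of private neighbors of $s$ outside $C$, and let $P'(s)$ be the set of its other neighbors outside $C$. Each vertex outside $C\cup S_\hi$ lies in some $P(s)$ or in at least two sets $P'(s)$. By \eqref{budget},
\[
\sum_{s\in S_\hi}\Bigl(1+|P(s)|+\tfrac12|P'(s)|\Bigr)\ge n-|C|>k|S_\hi|.
\]
So we can fix $s\in S_\hi$ such that $P:=P(s)$ and $P':=P'(s)$ satisfy $2|P|+|P'|\ge2k-1$. Since $|P|+|P'|\le d(s)$, we get $|P|\ge2k-1-d(s)\ge1$. Every neighbor of $s$ has degree at most $2k-1-d(s)$. Hence, if $P$ were a clique, then it would be a pendant clique at $s$. Thus $P$ contains two nonadjacent vertices.

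Suppose $d(s)\ge k+1$. In $S$, replace $s$ by any two nonadjacent vertices of $P$. Now $s$ has two neighbors in $S$, and all neighbors of $s$ have degree at most $k-2$. So $S$ is still good, and \eqref{budget} still holds.

Suppose instead that $d(s)=k$. Now $2|P|+|P'|\ge2k-1$ forces $N(s)=P\cup P'$ and $|P'|\le1$. We will replace $s$ by a suitable nonadjacent pair $y,y'\in P$ and mark the vertex of $P'$, if there is one. This preserves \eqref{budget}, because $s$ is a common neighbor of $y$ and $y'$, and so $|N[y]\cup N[y']|\le2k-1$. It remains to choose the pair so that $S$ stays good. The vertex of $P'$ keeps a neighbor in $S$. So it suffices to have $P^*\subseteq N[\{y,y'\}]$, where $P^*$ is the set of vertices in $P$ of degree $k-1$.

Each $z\in P^*$ was already a private neighbor of $s$ with respect to $S_0$. To see this, suppose $z$ has another neighbor $s'\in S_0$. Then $s'$ left $S$ at an earlier step, and $d(s')=k$ since $d(z)=k-1$. At that step $z$ was not private to $s'$, because $s$ was in $S$. So $z$ was marked, contradicting $z\notin C$.

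Since $S_0$ has no claw, $P^*$ has no independent set of size $3$. If $P^*$ contains a nonadjacent pair, then we take that pair. Otherwise $P^*$ is a clique. If some $y\in P^*$ has a nonneighbor $y'\in P\setminus\{y\}$, then we take $y$ and $y'$. If not, then each vertex of $P^*$ is adjacent to all other vertices of $P$, and any nonadjacent pair in $P$ works.
\end{proof}

The next claim supplies the shared class. Its hypotheses are symmetric in the two sides.

\begin{claim}\label{shared}
Let $p,q,r,r'$ be positive integers with $p+q+1=k$, and let $\ell:=r+r'$. Let $U$ and $W$ be disjoint vertex sets such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $|U|\ge p\ell+r$ and $|W|\ge q\ell+r'$;
\item $d_U(v)\le p-1$ for each low $v\in U$, and $d_W(v)\le q-1$ for each low $v\in W$; and
\item $\theta(G[U])<2p$ and $\theta(G[W])<2q$.
\end{enumerate}
Then we can find an independent set with exactly $r$ vertices in $U$ and exactly $r'$ vertices in $W$.
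\end{claim}

\begin{proof}[Proof of Claim~\ref{shared}]
By symmetry, assume $p\le q$, so $k-1\le2q$. We maintain an independent set $A\cup B$ of size $\ell$, where $A\subseteq U$ and $B$ is a set of at most $r'$ low vertices of $W$. By Lemma~\ref{greedy}, we can start with $B=\emptyset$. Each step will either produce the required set or add a vertex to $B$. We are done when $|B|=r'$. So assume $\rho:=r'-|B|\ge1$, and let $x:=|A|=r+\rho$.

Let $U_0:=U\setminus N[B]$ and $W_0:=W\setminus N[B]$, and note that $A\subseteq U_0$. Each vertex of $B$ is low, so (a) and (b) give
\begin{equation}\label{sizes}
|U_0|+|W_0|\ge kx\qquad\text{and}\qquad|W_0|\ge qx+r'.
\end{equation}
If a high vertex $s\in A$ is the only neighbor in $A$ of some $v\in U_0$, then we replace $s$ by $v$, which is low. After at most $x$ such replacements, no such pair $s,v$ remains.

Let $H$ be the set of high vertices in $W_0$ with at most one neighbor in $A$. If $|H|\ge\rho$, then we finish by adding $\rho$ vertices of $H$ and deleting $\rho$ vertices of $A$, including all their neighbors in $A$. So assume $|H|\le\rho-1$.

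Let $L$ be the set of low vertices in $W_0$. Each high vertex in $W_0\setminus H$ has at least two neighbors in $A$, and these neighbors are low. So there are at most $(k-1)x/2\le qx$ such vertices. Since $|H|<r'$, it follows from \eqref{sizes} that $L\ne\emptyset$. Choose $w\in L$ to minimize $d_A(w)$ and, subject to that, to minimize $d(w)$. Let $R:=N(w)\cap A$ and $\mu:=|R|$. If $\mu\le1$, then we add $w$ to $B$ and delete one vertex from $A$, namely the neighbor of $w$ if there is one. So assume $\mu\ge2$.

Let $Y:=U_0\setminus N[A\setminus R]$, and note that $R\subseteq Y$. If
\begin{equation}\label{goal}
|Y\setminus N(w)|>p(\mu-2),
\end{equation}
then Lemma~\ref{greedy} gives an independent set of size $\mu-1$ in $Y\setminus N(w)$. In that case we complete the step by replacing $R$ with this set and adding $w$ to $B$. To estimate $|Y|$, we let each vertex of $(U_0\cup W_0)\setminus(Y\cup H)$ send a total weight of at least $1$ to $A$, as follows.
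\begin{itemize}[nosep]
\item Each vertex of $A\setminus R$ sends $1$ to itself.
\item Each vertex of $L$ sends $1/\mu$ to each of its neighbors in $A$.
\item Each vertex of $U_0\setminus(Y\cup A)$ with only one neighbor in $A$ sends $1$ to that neighbor. This neighbor lies in $A\setminus R$, and it is low because of the replacements above.
\item Every remaining vertex has at least two neighbors in $A$, and sends $1/2$ to each.
\end{itemize}

We now bound the weight received. By (b), a low vertex $s\in A\setminus R$ receives at most
\[
1+d_{U_0}(s)+\tfrac12d_{W_0}(s)\le1+\tfrac12\bigl((k-1)+(p-1)\bigr)\le k-1.
\]
A high vertex $s\in A\setminus R$ receives at most $1+\frac12d_{U_0\cup W_0}(s)$. This is at most $k-1$ unless $s$ belongs to
\[
X:=\{s\in A\setminus R:\ d_{U_0\cup W_0}(s)\ge2k-3\}.
\]
Each $s\in X$ is high, since $k\ge3$, and all its neighbors have degree at most $2$. By (c), we have $d_U(s)\le2p-2<2k-3$, so $s$ has a neighbor in $W_0$. Every such neighbor lies in $L$, so it has degree exactly $2$ and both of its neighbors are in $A$. In particular, $d(s)=2k-3$, and $s$ receives at most $k-\frac12$.

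Next consider $u\in R$. It has at most $2q$ neighbors in $(U_0\cup W_0)\setminus L$. If $u$ is low, this holds because $k-1\le2q$. If $u$ is high, it holds by (c), because all these neighbors lie in $U$. Also $d(u)\le2k-1-d(w)$. Hence $u$ receives at most
\[
\frac{2k-1-d(w)}{\mu}+\Bigl(\frac12-\frac1\mu\Bigr)2q.
\]
Summing over $A$ and using \eqref{sizes}, we obtain
\[
kx-|Y|-|H|\le(k-1)(x-\mu)+\tfrac12|X|+\bigl(2k-1-d(w)\bigr)+(\mu-2)q.
\]
Since $k-1-q=p$, this rearranges to
\[
|Y|-d(w)\ge p(\mu-2)+\bigl(x-|H|-1-\tfrac12|X|\bigr).
\]
So \eqref{goal} holds unless
\begin{equation}\label{exception}
\tfrac12|X|\ge x-|H|-1=r+(\rho-|H|-1).
\end{equation}

Assume \eqref{exception}; we will finish directly. Since $|H|\le\rho-1$, we have $|X|\ge2r>0$. Let $I:=N(X)\cap W_0$. As shown above, $d_I(s)\ge1$ for every $s\in X$, and each vertex of $I$ has degree $2$ with both neighbors in $A$. By the choice of $w$, also $\mu=d(w)=2$. So $N(w)=R$, and hence $w\notin I$. Let $A'$ consist of $r$ vertices of $X$ with the fewest neighbors in $I$, and let $c:=\max_{s\in A'}d_I(s)$. Now
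\[
|I\setminus N(A')|\ge\frac12\sum_{s\in X}d_I(s)-\sum_{s\in A'}d_I(s)\ge\frac{c\,(|X|-2r)}2\ge\frac{|X|}2-r.
\]
By \eqref{exception}, the set $B':=H\cup\{w\}\cup(I\setminus N(A'))$ has at least $\rho$ vertices. The vertices of $A'\cup H$ are high, and the other vertices of $B'$ have all their neighbors in $A\setminus A'$. Thus $A'\cup B'$ is independent. It lies outside $N[B]$, so $A'$, $B$, and any $\rho$ vertices of $B'$ form the required set.
\end{proof}

We now describe the search. Start with $U:=\emptyset$, and add or delete single vertices to increase $\Phi$ until $U$ is stable. Let $W:=V(G)\setminus U$. In each of the four cases below, we either reduce $(G,k)$ to instances with fewer colors, or find a set with larger potential. In the latter event we continue the search from that set. By Observation~\ref{range-obs}, the search ends.

\medskip
\textbf{Case 1: $|U|\le m$.} Both bounds in \eqref{stable} equal $1+\frac1{2m}$, which lies strictly between $1$ and $\frac32$. So no low vertex of $U$ has a neighbor in $U$, and hence $U$ is independent. Moreover, each low vertex of $W$ has a neighbor in $U$, and each high vertex of $W$ has at least two. Thus $U$ is good.

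If $U$ has a claw, then we replace its center by its three private neighbors. The set stays independent and grows by two. Since every $\sigma_i$ exceeds $1$, the potential increases by more than $2-\frac32$. If $U$ has no claw, then Claim~\ref{grow} gives a good set $S$ of size $m$. We use $S$ as a class and solve $(G-S,k-1)$, which is an instance by Observation~\ref{good-obs}.

\medskip
\textbf{Case 2: $|W|\le m$.} Both bounds in \eqref{stable} equal $k-1-\frac1{2m}$, which lies strictly between $k-\frac32$ and $k-1$. So each low vertex of $W$ has $k-1$ neighbors in $U$ and none in $W$. Hence $W$ is independent. Each vertex of $U$ has at most $k-2$ neighbors in $U$. Thus $W$ is good.

If $W$ has a claw, then we move its center into $U$ and its three private neighbors out of $U$. This lowers $e(U)$ by $3(k-1)-k=2k-3$ and lowers $\sum_{v\in U}\lambda(v)$ by $\frac32$. It also lowers $|U|$ by two, which costs less than $2(k-1)$. So the potential increases. If $W$ has no claw, then we apply Claim~\ref{grow} and recurse as in Case~1.

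\medskip
In the remaining cases $m<|U|<n-m$. Write $|U|=pm+a$ with $0\le a<m$, so $1\le p\le k-2$. Now \eqref{stable} becomes
\begin{equation}\label{middle}
d_U(v)+\lambda(v)\le p+\frac{2a-1}{2m}\ \text{ for }v\in U,
\qquad
d_U(v)+\lambda(v)\ge p+\frac{2a+1}{2m}\ \text{ for }v\in W.
\end{equation}
In particular, each vertex of $U$ has at most $p$ neighbors in $U$. Each low vertex of $W$ has at least $p$ neighbors in $U$, and each high vertex of $W$ has at least $p+1$.

\medskip
\textbf{Case 3: $a=0$.} By \eqref{middle}, we have $\Delta(G[U])\le p-1$. Each vertex of $W$ has at least $p$ neighbors in $U$, so $\theta(G[W])<2(k-p)$. We solve the instances $(G[U],p)$ and $(G[W],k-p)$ with disjoint sets of colors.

\medskip
\textbf{Case 4: $a>0$.} Let $b:=m-a$ and $q:=k-1-p$, so $q\ge1$ and $|W|=qm+b$. Call a vertex $v$ \emph{tight} if it is low and $d_U(v)=p$. By \eqref{middle}, a tight vertex in $U$ requires $2a>m$, and a tight vertex in $W$ requires $2a<m$. So all tight vertices lie on the same side. Let $T$ be a maximal independent set of tight vertices, possibly empty.

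If $|T\cap U|\ge a$, then deleting $a$ vertices of $T$ from $U$ changes the potential by
\[
a\Bigl(p+\frac12\Bigr)-\sum_{i=pm}^{pm+a-1}\frac{2i+1}{2m}=\frac{ab}{2m}>0.
\]
If $|T\cap W|\ge b$, then adding $b$ vertices of $T$ to $U$ changes the potential by
\[
\sum_{i=pm+a}^{pm+m-1}\frac{2i+1}{2m}-b\Bigl(p+\frac12\Bigr)=\frac{ab}{2m}>0.
\]
So we may assume that $r:=a-|T\cap U|$ and $r':=b-|T\cap W|$ are both positive.

Each tight vertex outside $T$ has a neighbor in $T$, on its own side. Hence in $G[U\setminus T]$ each low vertex has degree at most $p-1$, while each high vertex has degree at most $p$. Likewise, each vertex of $W\setminus T$ has at least $p+1$ neighbors in $U\cup T$. In particular, each low vertex has degree at most $q-1$ in $G[W\setminus T]$. Since every edge has a low end and $\theta(G)<2k$, we conclude that
\begin{equation}\label{inherit}
\theta(G[U\setminus T])<2p\qquad\text{and}\qquad\theta(G[W\setminus T])<2q.
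\end{equation}

Let $\ell:=r+r'=m-|T|$. Each vertex of $T$ has exactly $p$ neighbors in $U$ and at most $q$ in $W$. Therefore
\[
|U\setminus N[T]|\ge p\ell+r\qquad\text{and}\qquad|W\setminus N[T]|\ge q\ell+r'.
\]
So Claim~\ref{shared} applies to $U\setminus N[T]$ and $W\setminus N[T]$. Adding $T$ to the set it provides, we get an independent set $S$ with $|S\cap U|=a$ and $|S\cap W|=b$. We use $S$ as a class. By \eqref{inherit}, both $(G[U\setminus S],p)$ and $(G[W\setminus S],q)$ are instances with class size $m$. We solve them with disjoint sets of colors. In total this gives $p+q+1=k$ classes of size $m$.

\medskip
It remains to bound the running time. From now on, $n$ and $k$ refer to the original instance. All recursive calls are on induced subgraphs, and we store adjacency lists and an adjacency matrix. Since all degrees are less than $2k$, in time $O(k^2n)$ we can look for a pendant clique, test stability, look for a claw, or compute $T$. So, by Observation~\ref{range-obs}, one search takes time $O(k^2n^3)$. Claim~\ref{grow} needs at most $m$ steps, each taking time $O(k^2n)$. Claim~\ref{shared} needs at most $m$ steps, each making at most $m$ replacements, and so takes time $O(km^2n)=O(n^3)$.

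Lemma~\ref{pendant} is applied at most $n$ times in total, since it deletes vertices. Every other call that is not covered by Lemma~\ref{basic} performs one search and then divides its colors among at least two parts, where a finished class counts as a part with one color. So there are fewer than $k$ such calls. The total time is $O(k^3n^3)$.
\end{proof}

\end{document}
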